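\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{expl}{Example}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathrm D}
\def\d{\mathrm d}
\def\i{\mathrm i}
\def\e{\mathrm e}
\def\eps{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Nonlinear anisotropic thermo-elasticity]{Almost global existence in nonlinear thermo-elasticity\\ for generic anisotropic media}
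\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quasilinear system of thermo-elasticity in three space dimensions for media without any symmetry. The results hold for all elasticity tensors outside a proper algebraic set. Solutions of the linearised system decay at the optimal rate $t^{-1}$. For arbitrary quadratic nonlinearities, localised analytic data of size $\eps$ give solutions up to time $\exp(c/\eps)$, and corresponding bounds hold for Gevrey data. If the undamped plane waves satisfy a null condition, then small data in a weighted Sobolev space give global solutions.
\end{abstract}
\maketitle

\section{Introduction}
Small solutions of the Cauchy problem of nonlinear thermo-elasticity are known to be global in one space dimension, see Hrusa--Tarabek \cite{HT}. For isotropic media in three dimensions this is known under restrictions on the quadratic terms, see Racke \cite{Ra}, Ponce--Racke \cite{PR}, the book \cite{JR} and the recent paper of Xu--Zhou \cite{XZ}. For anisotropic media the results we know of are linear. Reissig--Wirth \cite{RW} treated two dimensions. In three dimensions Wirth \cite{Wi} obtained micro-local decay rates between $t^{-2/3}$ and $t^{-1}$ near regular curves of undamped directions, away from multiple characteristics, together with full estimates for cubic and hexagonal media.

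Without heat conduction, isotropic elastic waves exist almost globally by a theorem of John \cite{Jo}, and globally under a null condition by Agemi \cite{Ag} and Sideris \cite{Si}. These proofs use rotational invariance. In a crystal it is lost, and caustics and conical refraction slow down the decay. We refer to Liess \cite{Li}, Anderson \cite{An} and Klainerman--Wang \cite{KW} for these difficulties.

Our aim is to prove both types of existence theorem for generic heat conducting crystals. The displacement $u(t,\cdot):\R^3\to\R^3$ and the difference $\theta$ to the reference temperature $\Theta>0$ satisfy
\begin{subequations}\label{eq:CP}
\begin{align}
 u_{tt}&=\dv\psi_F(\nabla u,\theta),\\
 -(\Theta+\theta)\,\partial_t\psi_\theta(\nabla u,\theta)&=\dv\big(\kappa(\nabla u,\theta)\nabla\theta\big).
\end{align}
\end{subequations}
We write $U=(w,F,\theta)=(u_t,\nabla u,\theta)$ and $U_0=U(0,\cdot)$. The $F$-component of data is always a gradient. Throughout we assume that
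\begin{itemize}
\item the free energy $\psi$ and the conductivity matrix $\kappa$ are real-analytic near zero, and $\kappa_0=\kappa(0,0)/\Theta$ is symmetric and positive;
\item $\psi(F,\theta)=\frac12\mathcal CF:F-\theta\,\Gamma:F-\frac12\theta^2+\mathcal O(|F|^3+|\theta|^3)$;
\item the elasticity tensor $\mathcal C$ is self-adjoint, positive on symmetric matrices and zero on skew matrices, and the coupling matrix $\Gamma$ is symmetric and invertible.
\end{itemize}
The elastic symbol is given by $A(\xi)a=\mathcal C(a\otimes\xi)\xi$. For scalar $\Gamma$ and $\kappa_0$ the linearisation of \eqref{eq:CP} is the system of \cite{Wi}.

Heat conduction does not act on all waves. If $A(\xi)a=a$ and $a\cdot\Gamma\xi=0$, then $u=af(\xi\cdot x-t)$, $\theta=0$ solves the linearised system for every $f$. The directions of such $\xi$ are called hyperbolic in \cite{RW,Wi}.

\begin{df}
The set of \emph{hyperbolic waves} is
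\[
 \Sigma=\{\,\sigma=(\xi_\sigma,\pm a_\sigma)\;:\;|a_\sigma|=1,\ A(\xi_\sigma)a_\sigma=a_\sigma,\ a_\sigma\cdot\Gamma\xi_\sigma=0\,\}.
\]
The \emph{group velocity} of $\sigma$ is $v_\sigma=\mathcal C(a_\sigma\otimes\xi_\sigma)a_\sigma$. The medium is \emph{regular} if
\begin{enumerate}
\item[(R1)] zero is a regular value of $(\xi,a)\mapsto(A(\xi)a-a,\,a\cdot\Gamma\xi)$ on $\R^3\times\mathbb S^2$, so that $\Sigma$ is a compact analytic curve;
\item[(R2)] $\sigma\mapsto\xi_\sigma$ is an embedding of $\Sigma$ into $\R^3$;
\item[(R3)] $\sigma\mapsto v_\sigma$ is an embedding of $\Sigma$ into $\R^3$.
\end{enumerate}
\end{df}

Multiple eigenvalues of $A(\xi)$ and zeros of the curvature of the Fresnel surface are allowed. The set $\Sigma$ is never empty. Indeed, the odd function $\det(\Gamma\xi\,|\,A(\xi)\Gamma\xi\,|\,A^2(\xi)\Gamma\xi)$ has a zero on the sphere, and there some eigenvector is orthogonal to $\Gamma\xi$, cf.\ \cite[Prop.~2.1]{Wi}. So the dissipation condition of Shizuta--Kawashima \cite{SK} fails for every medium.

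\begin{df}
The \emph{null condition} holds if $\psi_{FFF}(0,0)(F,F,F)=0$ for all $F=a_\sigma\otimes\xi_\sigma$, $\sigma\in\Sigma$.
\end{df}

\begin{expl}
The condition holds if the stress contains no terms quadratic in $F$. For every $\mathcal C$ and $\Gamma$ it is also satisfied by the frame-indifferent energies
\[
 \psi=\tfrac12(1-\tr e)\,\mathcal Ce:e-\theta\,\Gamma:e-\tfrac12\theta^2+(\Gamma:e)\,p_1(e,\theta)+\theta\,p_2(e,\theta),
\]
where $e=\frac12(F+F^\top+F^\top F)$ and $p_1$, $p_2$ are arbitrary quadratic forms.
\end{expl}

In Section~\ref{sec2} we show that for each $\Gamma$ all tensors $\mathcal C$ outside a proper algebraic set are regular. For regular media Section~\ref{sec3} gives the linear decay rate $t^{-1}$ (Theorem~\ref{thm:disp}), and Section~\ref{sec4} gives estimates for products. The main results follow in Section~\ref{sec5}. Theorem~\ref{thm:ag} makes no assumption on the quadratic terms. For data of size $\eps$ it gives the life span $\exp(c/\eps)$ in the analytic class and $\exp(c\eps^{-1/s})$ in the Gevrey class of order $s$. Theorem~\ref{thm:glob} gives global existence under the null condition for data of finite regularity. If the null condition fails, the nonlinear terms do change the solution at leading order by the time $\exp(c/\eps)$, see Proposition~\ref{prop:sharp}. We do not prove that singularities form.

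We decompose solutions into wave packets of size $\sqrt t$, as in C\'ordoba--Fefferman \cite{CF} and Ifrim--Tataru \cite{IT}. The packets are bounded by weights which are constant along rays, a device of Illner--Shinbrot \cite{IS} from kinetic theory. The loss of one derivative is compensated by a decreasing radius of analyticity, as in the abstract Cauchy--Kovalevskaya theorem \cite{Ni}.

\section{Treatment of hyperbolic directions}\label{sec2}

\subsection{Regular media are generic}
\begin{prop}\label{prop:gen}
Fix an invertible symmetric matrix $\Gamma$. The tensors $\mathcal C$ for which the medium is not regular lie in a proper algebraic subset of $\R^{21}$.
\end{prop}
\begin{proof}
Let $\mathbb E$ be the space of symmetric matrices and $a\odot\xi$ the symmetric part of $a\otimes\xi$. The pairs with $\xi\ne0$, $|a|=1$, $a\cdot\Gamma\xi=0$ form a four-dimensional manifold $\mathcal M$. With $e=a\odot\xi$ and $S=\mathcal Ce$ we have $A(\xi)a=S\xi$ and $v=Sa$, and on $\Sigma$ we have $v\cdot\xi=S:e=1$. The map $\mathcal C\mapsto S\xi$ is onto $\R^3$. By Sard's theorem (R1) holds outside a semi-algebraic null set.

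For the rest we count dimensions, see \cite{BCR}. Suppose a semi-algebraic family of configurations has dimension $d$, and each member imposes linear equations of rank greater than $d$ on $\mathcal C$. Then the tensors admitting such a configuration lie in a proper algebraic set, and we may exclude them. The functional $\mathcal C\mapsto\mathcal Ce:g$ is the product $eg$ in the symmetric algebra of $\mathbb E$. If $e$, $e'$ are independent, then $eg=e'g'$ only if $(g,g')$ is a multiple of $(e',e)$.

We first exclude waves with $a\parallel\xi$, for which $d\le2$ and the rank is $3$. Next we exclude those $\xi$ for which $A(\xi)$ is the identity on the plane $(\Gamma\xi)^\perp$. Here $d=3$ and the rank is $5$, since $A(\xi)$ can be any symmetric matrix. This gives (R2). From now on $\mathbb E_\sigma=\R^3\odot\xi+\R^3\odot a$ has dimension $5$. The vectors $S\xi$ and $Sa$ determine $S:g$ for all $g\in\mathbb E_\sigma$.

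Suppose $\sigma\neq\sigma'$ have the same velocity $v$. Then $\xi\ne\xi'$ and $v\cdot\xi=v\cdot\xi'=1$, so $\xi$, $\xi'$ are independent. If $e'\parallel e$, it follows that $\xi'\parallel a$ and $a'\parallel\xi$. Then $v=Sa\parallel S'\xi'\parallel\xi$ and $v=S'a'\parallel S\xi=a$, which we have excluded. So $e$, $e'$ are independent. The configurations $(\sigma,\sigma',v)$ have dimension $4+4+1=9$ and prescribe $\mathcal C$ on $e\mathbb E_\sigma+e'\mathbb E_{\sigma'}$. The rank is $10$ unless $e'\in\mathbb E_\sigma$. The latter means that $a'$ or $\xi'$ lies in the plane of $a$ and $\xi$, and then $d\le8$ while the rank is at least $9$.

Finally, suppose $\dot v=0$ for a non-zero tangent vector $(\dot\xi,\dot a)$ of $\Sigma$. Differentiating $\mathcal Ce:e=1$ gives $v\cdot\dot\xi=0$. As $\dot\xi\ne0$ by (R2), we have $\dot\xi\nparallel\xi$ and hence $\dot e\nparallel e$. Consider the configurations $(\sigma,[\dot\xi:\dot a],S)$, with $(\dot\xi,\dot a)$ tangent to $\mathcal M$, $S\xi=a$ and $Sa\cdot\dot\xi=0$. They have dimension $4+3+2=9$. The equations $\mathcal Ce=S$, $(\mathcal C\dot e)\xi=\dot a-S\dot\xi$ and $(\mathcal C\dot e)a=-S\dot a$ prescribe $\mathcal C$ on $e\mathbb E+\dot e\mathbb E_\sigma$, which has dimension $10$. This gives (R3).
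\end{proof}

From now on the medium is regular, and constants may depend on $\psi$, $\kappa$ and $\Theta$. We put $|\sigma-\sigma'|=|\xi_\sigma-\xi_{\sigma'}|$, so that $|v_\sigma-v_{\sigma'}|\sim|\sigma-\sigma'|$.

\subsection{System formulation}
For small $c>0$ the form $\tilde{\mathcal C}F:F=\mathcal CF:F+c((\tr F)^2-\tr F^2)$ is positive on all matrices, and $\dv\tilde{\mathcal C}F=\dv\mathcal CF$ for gradients. Hence \eqref{eq:CP} can be written as
\begin{equation}\label{eq:sym}
 U_t+\sum_j\mathcal A_j(U)\partial_jU=\Big(0,\,0,\,\sum_{i,j}k_{ij}(U)\partial_i\partial_j\theta+k(U)(\nabla U,\nabla\theta)\Big),
\end{equation}
where $(k_{ij})>0$ and $\diag(I,\psi_{FF}+\tilde{\mathcal C}-\mathcal C,-\psi_{\theta\theta})>0$ symmetrises all $\mathcal A_j$.

We use the local theory of such systems \cite{VH,Ka}, which also allows smooth dependence of the coefficients on $t$. Data in $H^k$, $k\ge5$, which are small in $L^\infty$ give a unique solution in $C([0,t_0];H^k)$. It continues as long as it stays small in $L^\infty$ and bounded in $H^k$. While $\|U\|_{W^{2,\infty}}$ is small, the usual energy estimates hold in the equivalent norms defined by the symmetriser:
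\begin{equation}\label{eq:energy}
 \tfrac{\d}{\d t}\|U\|_{H^k}\le C_k\|U\|_{W^{2,\infty}}\|U\|_{H^k}.
\end{equation}
If $U'$ solves \eqref{eq:sym} up to an error $f$, and the bracket below is small, then
\begin{equation}\label{eq:diff}
 \tfrac{\d}{\d t}\|U-U'\|_{H^5}\lesssim\big(\|U'\|_{W^{7,\infty}}+\|U-U'\|_{H^5}\big)\|U-U'\|_{H^5}+\|f\|_{H^5}.
\end{equation}

For decay estimates we need the divergence form. The energy density $\mathcal E=\frac12|w|^2+\psi-(\Theta+\theta)\psi_\theta$ satisfies $\mathcal E_t=\dv(\psi_F^\top w+\kappa\nabla\theta)$. The map
\[
 W=\Phi(U)=(w,\,F,\,\mathcal E/\Theta-\Gamma:F)=U+\mathcal O(|U|^2)
\]
is an analytic change of unknowns, and it turns \eqref{eq:CP} into
\begin{equation}\label{eq:W}
 W_t=\i B(\D)W+\dv\mathcal N(W),\qquad \mathcal N(W)=\mathcal N_0(W)+\mathcal N_1(W)\nabla W.
\end{equation}
Here $\mathcal N_0=\mathcal O(|W|^2)$ has no $F$-component and $\mathcal N_1=\mathcal O(|W|)$ has only a thermal component. We equip $\C^{13}$ with the norm given by $|w|^2+\tilde{\mathcal C}F:\bar F+|\theta|^2$ and take $B=H+\i E^*E$, where
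\[
 H(\xi)U=\big((\tilde{\mathcal C}F-\theta\Gamma)\xi,\ w\otimes\xi,\ -w\cdot\Gamma\xi\big),\qquad
 E(\xi)U=\big(F\times\xi,\ \kappa_0^{1/2}\xi\,\theta\big).
\]
The row-wise vector product $F\times\xi$ has been added for convenience. Its kernel is invariant under $B(\xi)$, so it has no effect on gradient fields. As $H(\xi)$ is self-adjoint, $\e^{\i tB(\xi)}$ is a contraction for $t\ge0$. We denote by $G(t,x)$ the forward fundamental solution of $\partial_t-\i B(\D)$.

\subsection{The symbol near hyperbolic waves}
Write $\zeta=(\tau,\xi)$ and
\[
 \ell_\sigma=\R\,(-1,\xi_\sigma),\qquad V_\sigma=2^{-1/2}(-a_\sigma,\,a_\sigma\otimes\xi_\sigma,\,0).
\]
A direct calculation gives $|V_\sigma|=1$ and
\begin{equation}\label{eq:Vs}
 H(\xi_\sigma)V_\sigma=-V_\sigma,\qquad E(\xi_\sigma)V_\sigma=0,\qquad \jb{H(\xi)V_\sigma,V_\sigma}=-v_\sigma\cdot\xi\quad(\xi\in\R^3).
\end{equation}
The angle between $\ell_\sigma$ and $\ell_{\sigma'}$ is comparable to $|\sigma-\sigma'|$. Therefore
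\begin{equation}\label{eq:lines}
\begin{aligned}
 |\zeta|\,|\sigma-\sigma'|&\lesssim\dist(\zeta,\ell_\sigma)+\dist(\zeta,\ell_{\sigma'}),\\
 \dist(\zeta,\ell_{\sigma'})&\lesssim\dist(\zeta,\ell_\sigma)+|\xi|\,|\sigma-\sigma'|.
\end{aligned}
\end{equation}
The next statement takes the place of a diagonalisation of $B(\xi)$.

\begin{prop}\label{prop:clean}
For all $\zeta\in\R^4$ and all unit vectors $V\in\C^{13}$ there is $\sigma\in\Sigma$ with
\[
 \dist(\zeta,\ell_\sigma)+|\zeta|\dist(V,\C V_\sigma)\lesssim|(\tau-H(\xi))V|+|E(\xi)V|.
\]
\end{prop}
\begin{proof}
We may assume that $|\zeta|=1$ and that the right hand side $h$ is small. Then $|\xi|\sim1$, and the equations give $V=(\tau b,b\otimes\xi,0)+\mathcal O(h)$ with $A(\xi)b=\tau^2b+\mathcal O(h)$ and $\tau\, b\cdot\Gamma\xi=\mathcal O(h)$. Thus $|b|\sim|\tau|\sim1$. Apply (R1) to $-\xi/\tau$ and the larger of $\Re b$, $\Im b$, normalised to length one. We find $\sigma$ with $-\xi/\tau=\xi_\sigma+\mathcal O(h)$. By (R2) the map $b\mapsto(A(\xi_\sigma)b-b,\,b\cdot\Gamma\xi_\sigma)$ has kernel $\C a_\sigma$ for every $\sigma$. By compactness, $\dist(b,\C a_\sigma)\lesssim h$.
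\end{proof}

\section{Dispersive estimates}\label{sec3}

\subsection{Decomposition of frequency space}
Let $T\ge1$ be a power of two. We write $X=(t,x)$ and $g_T(t)=g(t/T)$. Fix $\phi$ supported in $[\frac12,2]$ with $0\le\phi\le1$ and $\sum_T\phi_T=1$ for $t\ge1$. Fix $\tilde\phi$ supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,2]$. Both are smooth. The letter $n$ denotes an arbitrarily large exponent. Put
\[
 L(\xi)=\min\big(T,\sqrt T\jb\xi/|\xi|\big),\qquad \rho(\xi)=\sqrt T/L(\xi)\sim\min(1,|\xi|+T^{-1/2}).
\]
The function $1/L$ is Lipschitz. So there is a smooth partition of unity of product type in $\R^4$, subordinate to boxes $q$ of bounded overlap, with side $\sim T^{-1/2}$ in $\tau$ and sides $\sim1/L$ in $\xi$. We denote the Fourier multipliers by $P_q$, and slightly larger ones with $\tilde P_qP_q=P_q$ by $\tilde P_q$.

Let $\zeta_q=(\tau_q,\xi_q)$ be the centre of $q$, and let $\sigma_q$ minimise $\dist(\zeta_q,\ell_\sigma)$. The symbols $L_q$, $\rho_q$, $\ell_q$, $v_q$, $V_q$ refer to $\xi_q$ and $\sigma_q$. We define
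\[
 d_q=1+\frac{\sqrt T\dist(\zeta_q,\ell_q)}{\jb{\xi_q}},\qquad \Delta_q(X)=d_q+\frac{|x-tv_q|}{L_q}.
\]
Thus $d_q$ measures the distance from the undamped frequencies, and $\Delta_q$ also measures the distance from the ray. For $D\ge1$ we obtain from \eqref{eq:lines}
\begin{equation}\label{eq:near}
 \dist(\zeta_q,\ell_\sigma)\lesssim D\jb{\xi_q}T^{-1/2}\quad\Longrightarrow\quad|\sigma-\sigma_q|\lesssim DL_q/T.
\end{equation}
In particular, for all $\sigma\in\Sigma$,
\begin{equation}\label{eq:any}
 \Delta_q(X)\lesssim\jb{t/T}\Big(1+\frac{\sqrt T\dist(\zeta_q,\ell_\sigma)}{\jb{\xi_q}}\Big)+\frac{|x-tv_\sigma|}{L_q}.
\end{equation}

Let $\pi_q$ be the orthogonal projection onto $V_q^\perp$ and $\pi_\theta$ the projection onto the thermal component. They commute. We put
\[
 h_q=\min(1,d_qL_q/T),\qquad Y_q=I+h_q^{-1/4}\pi_q,\qquad Z_q=Y_q+\jb{\xi_q}\pi_\theta .
\]
The matrix $Y_q$ records polarisation and matters only for the null condition. The last term in $Z_q$ records parabolic smoothing.

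We use weights $b(\xi)=\jb\xi^{-m}\e^{-\lambda|\xi|}$ with $0\le\lambda\le1$, and all estimates are uniform in $\lambda$. With $\beta_q=b(\xi_q)\rho_q^{-1/2}L_q^{-3}$ we set
\begin{align*}
 \|U\|_{T,b}&=\sup_{q,X}\ \beta_q^{-1}\Delta_q(X)^8\,|P_qU(X)|,\\
 [f]_{T,b}&=\sup_{q,y}\ \beta_q^{-1}d_q^{-1/4}\big(d_q+|y|/L_q\big)^8\,T^{1/2}\big\|\jb{t/T}^9Z_q^{-1}P_qf(t,y+tv_q)\big\|_{L^2_t}.
\end{align*}
The larger norm $\|U\|^*_{T,b}$ is defined with $Y_qP_qU$ in place of $P_qU$. If $\lambda=0$ we write $m$ for the index $b$.

\begin{lem}\label{lem:cut}
Let $g\in C_0^\infty(\R)$ and $T'\sim T$. For the boxes of scale $T$,
\[
 |P_q(g_TU)(X)|\lesssim\jb{\dist(t,\supp g_T)/\sqrt T}^{-n}\beta_q\Delta_q(X)^{-8}\|U\|_{T',b}.
\]
The same holds for $Y_qP_q(g_TU)$ with the starred norm.
\end{lem}
\begin{proof}
Write $P_qg_T=\sum_{q'}P_qg_T\tilde P_{q'}P_{q'}$ with boxes $q'$ of scale $T'$. Only those contribute whose projection to $\xi$-space is adjacent to that of $q$. Put $j=\jb{\sqrt T(\tau_q-\tau_{q'})}$. By integration by parts in time, the kernel of $P_qg_T\tilde P_{q'}$ is bounded by a multiple of
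\[
 j^{-n}\jb{\dist(t,\supp g_T)/\sqrt T}^{-n}\,T^{-1/2}\jb{(t-t')/\sqrt T}^{-n}L_q^{-3}\jb{(x-x')/L_q}^{-n}.
\]
By \eqref{eq:any} we have $\Delta_q\lesssim j\jb{t/T}\Delta_{q'}$. By \eqref{eq:near} we have $|\sigma_q-\sigma_{q'}|+h_{q'}\lesssim jh_q$, so that $\|Y_qY_{q'}^{-1}\|\lesssim j$. Summation over $q'$ gives the claim.
\end{proof}

\begin{lem}\label{lem:count}
Let $t\sim T$ and $r_0\ge T^{-1/2}$. Summing over the boxes with $|\xi_q|+T^{-1/2}\sim r$ and with $\xi_q$ in a given ball of radius $r_0$, we have
\[
 \sum_qL_q^{-3}\Delta_q(X)^{-4}\lesssim r_0\jb r^3\,T^{-1}.
\]
Consequently, for $t\sim T$ and $m>k+4$,
\begin{equation}\label{eq:decay}
 \|U(t,\cdot)\|_{W^{k,\infty}}\lesssim T^{-1}\|U\|_{T,m}.
\end{equation}
\end{lem}
\begin{proof}
If $\Delta_q(X),\Delta_{q'}(X)\le D$, then $|\sigma_q-\sigma_{q'}|\lesssim DL_q/T$ by (R3). By \eqref{eq:lines} all boxes with $\Delta_q(X)\le D$ lie within $CD\jb rT^{-1/2}$ of one line $\ell_\sigma$. Their total volume is $\lesssim r_0D^3\jb r^3T^{-3/2}$, and each has volume $\sim T^{-1/2}L_q^{-3}$. Now sum over dyadic $D$. For \eqref{eq:decay} take $r_0\sim r$ and sum over dyadic $r$.
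\end{proof}

\subsection{Estimates for the fundamental solution}
It is essential that the following bounds are uniform for large frequencies.

\begin{prop}\label{prop:kernel}
Let $g\in C_0^\infty(\R)$ and $G_q(t,y)=Y_q\,\tilde P_q(g_TG)(t,y+tv_q)\,Z_q$. Then
\begin{equation}\label{eq:ka}
 \|G_q(\cdot,y)\|_{L^2_t}\lesssim T^{1/2}d_q^{-1/4}L_q^{-3}\jb{y/L_q}^{-n}.
\end{equation}
If $0\notin\supp g$, then also
\begin{equation}\label{eq:kb}
 |G_q(t,y)|\lesssim d_q^{-n}L_q^{-3}\jb{y/L_q}^{-n}.
\end{equation}
\end{prop}
\begin{proof}
Let $M(\zeta)=\i\tau+T^{-1}-\i B(\xi)$. Then $R=M^{-1}$ is the Fourier transform of $\e^{-t/T}G$. We write $L=L_q$ and let $\zeta$ range over the support of the symbol of $\tilde P_q$.

\emph{Step 1.} Suppose $|V|=1$, and $|MV|\le s$ or $|M^*V|\le s$. Taking the real part of $\jb{MV,V}$ gives $T^{-1}+|EV|^2\le s$. Hence $|(\tau-H)V|+|EV|\lesssim s+\jb\xi s^{1/2}$. Proposition~\ref{prop:clean} and \eqref{eq:near} yield
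\begin{equation}\label{eq:sv}
 d_q\lesssim Ts,\qquad |\pi_qV|\lesssim\min\big(1,\tfrac LT(Ts)^{1/2}\big),\qquad|EV|\le s^{1/2}.
\end{equation}
(The second bound is trivial for $s\ge1$.) In particular $p=\|R\|/T$ satisfies $p\lesssim1/d_q$.

\emph{Step 2.} Let $Me_i=s_ie_i'$ be a singular value decomposition. Then \eqref{eq:sv} applies to $e_i$ and $e_i'$ with $s=s_i$. Put $J=\nabla_\xi-v_q\partial_\tau$. By \eqref{eq:Vs} the constant matrices $J(\tau-H)$ have mean value zero on $V_q$. So
\[
 |\jb{(JM)e_i,e_k'}|\lesssim|\pi_qe_i|+|\pi_qe_k'|+|Ee_i|+|Ee_k'|\lesssim LT^{-1/2}(s_i^{1/2}+s_k^{1/2})\lesssim L(s_is_k)^{1/2}.
\]
The bounded matrices $J^2M$ and $\partial_\tau M$ satisfy the same estimate with $L$ replaced by $L^2$ and $\|R\|$, respectively. All other derivatives of $M$ vanish.

Every derivative of $R$ is a sum of products $RM_1R\cdots M_lR$, where the $M_i$ are derivatives of $M$. Inserting $R=\sum s_i^{-1}\jb{\cdot,e_i'}e_i$ gives
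\[
 \|Y_q(J^\alpha\partial_\tau^jR)Z_q\|\lesssim L^{|\alpha|}\|R\|^j\,\max_is_i^{-1/2}|Y_qe_i|\ \max_ks_k^{-1/2}|Z_qe_k'|.
\]
As $h_q\ge L/T$, \eqref{eq:sv} implies $|Y_qV|\lesssim(Ts)^{1/8}$ and $|Z_qV|\lesssim(Ts)^{1/8}+s^{1/2}$. Therefore
\begin{equation}\label{eq:symb}
 \|Y_q(J^\alpha\partial_\tau^jR)Z_q\|\lesssim L^{|\alpha|}T^{j+1}p^j\big(p^{3/4}+T^{-1/2}p^{3/8}\big).
\end{equation}
If $\zeta$ is shifted by $(\tau',0)$, we can apply \eqref{eq:sv} with $s=s_i+|\tau'|$. So \eqref{eq:symb} and the bound $p\lesssim1/d_q$ remain true up to a power of $\jb{T\tau'}$.

\emph{Step 3.} Since $\e^{\i tB}$ is a contraction, Plancherel's theorem gives $\int\|(M+\delta)^{-1}\|^2\d\tau\lesssim1/\delta$ for $\delta>0$. Where $\|R\|\ge1/\delta$, the integrand is at least $(2\delta)^{-2}$. So this set of $\tau$ has measure $\lesssim\delta$. Integrating over the $\tau$-interval of the box, we obtain
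\begin{equation}\label{eq:weak}
 \int p^k\,\d\tau\lesssim T^{-1}d_q^{1-k},\qquad k>1.
\end{equation}

The Fourier transform of $g_TG$ is the convolution in $\tau$ of $R$ with a Schwartz function of width $1/T$ and bounded $L^1$ norm. Multiplication by $y=x-tv_q$ corresponds to $J$, and each $J$ falling on the symbol of $\tilde P_q$ costs a factor $L$. Now \eqref{eq:ka} follows from \eqref{eq:symb} and \eqref{eq:weak}, by Plancherel's theorem in $\tau$ and Minkowski's inequality in $\xi$. If $0\notin\supp g$, we can divide $g$ by any power of $t$, and so replace $R$ by $(T^{-1}\partial_\tau)^jR$. Integrating the absolute value gives \eqref{eq:kb}.
\end{proof}

\begin{thm}[Dispersive estimate]\label{thm:disp}
For a regular medium the solutions of the linearised system satisfy
\[
 \|U(t,\cdot)\|_{L^{p'}}\lesssim(1+t)^{-(\frac1p-\frac1{p'})}\|\jb\D^sU_0\|_{L^p}
\]
for $1\le p\le2$, $pp'=p+p'$ and $s>4(1/p-1/p')$.
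\end{thm}
\begin{proof}
By \eqref{eq:kb} we have $\|\tilde\phi_T\jb\D^{-s}G\|_{T,s}\lesssim1$. For $s>4$ and $t\ge1$, \eqref{eq:decay} gives $|\jb\D^{-s}G(t,x)|\lesssim1/t$. For $t\le1$ this kernel is clearly bounded. It remains to interpolate with the energy estimate.
\end{proof}

\subsection{The inhomogeneous problem}
\begin{prop}\label{prop:duh}
Let $f$ be supported in $T'/2\le t\le2T'$. Then $\tilde\phi_T(G*f)=0$ for $T'\ge8T$, and for all $T$
\[
 \|\tilde\phi_T(G*f)\|^*_{T,b}\lesssim[f]_{T',b}.
\]
\end{prop}
\begin{proof}
Normalise $[f]_{T',b}=1$. First let $T'/8<T\le64T'$. On the support of $\tilde\phi_T$ we may replace $G$ by $g_{T'}G$ for a fixed $g$. For boxes of scale $T'$ write $P_q(g_{T'}G*f)=\tilde P_q(g_{T'}G)*P_qf$. The Cauchy--Schwarz inequality in $t$ and \eqref{eq:ka} give $\|g_{T'}G*f\|^*_{T',b}\lesssim1$. Lemma~\ref{lem:cut} concludes this case.

If $T>64T'$, we replace $G$ by $g_TG$ with $0\notin\supp g$. A box $q$ of scale $T$ meets a bounded number of boxes $q'$ of scale $T'$. For these,
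\[
 L_{q'}\lesssim L_q,\quad\rho_q\lesssim\rho_{q'},\quad d_{q'}\lesssim d_q,\quad h_q\lesssim d_qh_{q'},\quad|\sigma_q-\sigma_{q'}|\lesssim h_{q'},
\]
the last by \eqref{eq:near} at scale $T'$. Hence $\|Z_q^{-1}Z_{q'}\|\lesssim d_q$ and $|t'(v_q-v_{q'})|\lesssim\jb{t'/T'}d_qL_q$. We write the variable of integration as $(t',y'+t'v_{q'})$, use \eqref{eq:kb} with $P_q$ in place of $\tilde P_q$, and integrate in $t'$. With $y=x-tv_q$ this gives
\begin{align*}
 |Y_qP_q(g_TG*f)(X)|&\lesssim\beta_qd_q^{-8}\sum_{q'}\int\jb{(y-y')/L_q}^{-8}L_{q'}^{-3}\jb{y'/L_{q'}}^{-8}\d y'\\
 &\lesssim\beta_q\Delta_q(X)^{-8}.
\end{align*}
Again we conclude by Lemma~\ref{lem:cut}.
\end{proof}

We also record a crude bound. If $f$ is supported in $T/4\le t\le4T$, integration by parts gives
\begin{equation}\label{eq:crude}
 \|f\|^*_{T,b}+[f]_{T,b}\lesssim T^{C}\max_{j,|\alpha|\le8}\ \sup_{t,\xi}\ b(\xi)^{-1}|\partial_t^j\partial_\xi^\alpha\hat f(t,\xi)|
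\end{equation}
with an absolute exponent $C$. Here $\hat f$ is the Fourier transform in $x$.

\section{Estimates for the nonlinear terms}\label{sec4}

\subsection{Products}
\begin{prop}\label{prop:prod}
Let $m\ge13$ and let $U_1$, $U_2$ be supported in $T/4\le t\le4T$. Then
\[
 |P_q(U_1U_2)|\lesssim T^{-1}\rho_q^{-1/2}\beta_q\Delta_q^{-8}\,\|U_1\|_{T,b}\|U_2\|_{T,b}.
\]
In particular $\|U_1U_2\|_{T,b}\lesssim T^{-3/4}\|U_1\|_{T,b}\|U_2\|_{T,b}$.
\end{prop}
\begin{proof}
Normalise both norms to one. We have to estimate $P_q\sum P_{q_1}U_1\,P_{q_2}U_2$, summed over the pairs for which $q_1+q_2$ meets $q$. Indices $1$, $2$ refer to $q_1$, $q_2$. Fix dyadic sizes $r_i\sim|\xi_i|+T^{-1/2}$, by symmetry with $r_1\le r_2$. Then $L_2\lesssim L_1,L_q$. For each $q_1$ there is a bounded number of $q_2$. For each $q_2$ the admissible $q_1$ satisfy $\sum L_1^{-3}\lesssim L_2^{-3}$.

We first bound the sum at a point $X$ with $T/8\le t\le8T$. At other times the inequalities below lose a fixed power of $T+|t|$, while Lemma~\ref{lem:cut} gains an arbitrary power. By (R3), $|\sigma_1-\sigma_2|\lesssim(L_1\Delta_1+L_2\Delta_2)/T$. So \eqref{eq:lines} gives
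\[
 \sqrt T\dist(\zeta_q,\ell_2)\lesssim\jb{r_1}\Delta_1+\jb{r_2}\Delta_2 .
\]
Taking $\sigma=\sigma_2$ in \eqref{eq:any}, we obtain
\begin{equation}\label{eq:tri}
 \jb{\xi_q}\Delta_q\lesssim\jb{r_1}\Delta_1+\jb{r_2}\Delta_2 .
\end{equation}

Note that $\jb{r_2}\lesssim\jb{\xi_q}\jb{r_1}$. If the second term in \eqref{eq:tri} dominates, then $\Delta_2^{-8}\lesssim\jb{r_1}^8\Delta_q^{-8}$, and we sum over $q_1$ by Lemma~\ref{lem:count}. Otherwise $\Delta_1^{-8}\lesssim\jb{r_1}^8\jb{\xi_q}^{-8}\Delta_q^{-8}$, and we apply the lemma to $q_2$, with $\xi_2$ in a ball of radius $\sim r_1$. Both cases give
\[
 \sum L_1^{-3}L_2^{-3}\Delta_1^{-8}\Delta_2^{-8}\lesssim T^{-1}L_2^{-3}\rho_1\jb{r_1}^{12}\Delta_q^{-8},
\]
and four powers of $\Delta_1^{-1}$ or $\Delta_2^{-1}$ remain unused.

Next we convolve with the kernel of $P_q$, which decays rapidly on the scales $\sqrt T$ in $t$ and $L_q$ in $x$. This preserves the weight $\Delta_q^{-8}$, and we claim that it gains $(L_2/L_q)^2$. There is something to prove only if $L_q\gg L_2$, and then $r_1\sim r_2$. Three of the unused powers give the factor $\jb{\dist(x,t\,v(\Sigma))/L_2}^{-3}$. As $v(\Sigma)$ is a compact curve, the mean of this factor over a ball of radius $L_q$ is $\lesssim(L_2/L_q)^2$. This proves the claim.

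Since $L_2^{-3}(L_2/L_q)^2=L_q^{-3}\rho_2/\rho_q$, the contribution of $(r_1,r_2)$ is bounded by a multiple of
\begin{equation}\label{eq:piece}
 T^{-1}\beta_q\Delta_q^{-8}\,(\rho_1\rho_2/\rho_q)^{1/2}\,\jb{r_1}^{12-m}\big(\jb{\xi_q}/\jb{r_2}\big)^m.
\end{equation}
This is summable, because $\jb{r_2}\gtrsim\jb{\xi_q}$.
\end{proof}

\begin{cor}\label{cor:N}
Let $m\ge14$. If $\|\tilde\phi_TW\|_{T,b},\|\tilde\phi_TW'\|_{T,b}\le z$ with $z$ small, then
\[
 \big[\phi_T\dv(\mathcal N(W)-\mathcal N(W'))\big]_{T,\jb\xi b}\lesssim z\,\|\tilde\phi_T(W-W')\|_{T,b}.
\]
The terms of $\mathcal N$ of order three and higher gain a further factor $zT^{-3/4}$.
\end{cor}
\begin{proof}
Expand $\mathcal N$ in a power series and apply Proposition~\ref{prop:prod}. Lemma~\ref{lem:cut} supplies the decay in $t$ needed for the norm $[\,\cdot\,]$. The divergence costs $\rho_q\jb{\xi_q}$. For $\mathcal N_1(W)\nabla W$ we apply the proposition with the weight $\jb\xi b$. This term is thermal, so $Z_q^{-1}$ recovers the additional factor $\jb{\xi_q}$.
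\end{proof}

\subsection{Improvement under the null condition}
\begin{prop}\label{prop:null}
Assume the null condition. There is $c>0$ such that, if $z=\|\tilde\phi_TW\|^*_{T,17}$ is small,
\[
 [\phi_T\dv\mathcal N(W)]_{T,14}\lesssim T^{-c}z^2 .
\]
It suffices that $zT^{-1/2}$ is small.
\end{prop}
\begin{proof}
Each factor beyond the second contributes $CzT^{-3/4}$, so we need only consider quadratic terms. Their components orthogonal to $V_q$ gain
\[
 d_q^{-1/4}\|Z_q^{-1}\pi_q\|\le(L_q/T)^{1/4}=T^{-1/8}\rho_q^{-1/4},
\]
and a factor $\rho_q^{1/2}$ was left over in Corollary~\ref{cor:N}. There remains $\jb{P_q\dv Q(W,W),V_q}$, where $Q$ is the quadratic part of the stress and the cut-offs are absorbed into the factors. The change of unknowns $\Phi$ alters $Q$ by a multiple of $\Gamma$, and $a_\sigma\cdot\Gamma\xi_\sigma=0$. So the null condition says that
\begin{equation}\label{eq:null}
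 a_\sigma\cdot Q(V_\sigma,V_\sigma)\xi_\sigma=0,\qquad\sigma\in\Sigma.
\end{equation}

We go through the proof of Proposition~\ref{prop:prod} with a small parameter $\delta>0$. By \eqref{eq:piece} each dyadic piece now carries the factor $(\rho_1\rho_2\rho_q)^{1/2}\jb{r_2}^{-2}$. We therefore gain a power of $T$ unless $|\xi_q|$, $r_1$, $r_2$ all lie in $[T^{-\delta},T^\delta]$. The factor $d_q^{-1/4}$ gives a gain unless $d_q\le T^\delta$. The last unused power of $\Delta_1^{-1}$ or $\Delta_2^{-1}$ gives a gain unless $\Delta_i(X)\le T^\delta$ for some $i\in\{1,2\}$. For the remaining terms we distinguish two cases.

\emph{Case 1: $|\sigma_i-\sigma_q|\le T^{-5\delta}$.} Then $\zeta_q$ and $\zeta_i$ lie within $CT^{-4\delta}$ of $\ell_q$, and so does the third frequency. Hence $|\sigma_j-\sigma_q|+h_j\lesssim T^{-3\delta}$ for $j=1,2$. By the definition of the starred norm, both factors are multiples of $V_q$ up to terms which gain $T^{-3\delta/4}$. In the divergence we may replace $\xi$ by a multiple of $\xi_{\sigma_q}$, with relative error $T^{-3\delta}$. The main term vanishes by \eqref{eq:null}.

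\emph{Case 2: $|\sigma_i-\sigma_q|>T^{-5\delta}$.} Since $|x/t-v_i|\lesssim T^{2\delta-1/2}$, the point $X$ belongs to
\[
 \Omega_q=\{\,t\sim T,\ \dist(x/t,v(\Sigma))\lesssim T^{-1/4},\ |x/t-v_q|\gtrsim T^{-5\delta}\,\}.
\]
(We may assume that $T$ is large.) Any line meets the $\eta$-neighbourhood of $v(\Sigma)$ in a set of length $\lesssim\eta^{c_0}$, for some $c_0>0$. Indeed, this set consists of a bounded number of segments, and the supremum of their lengths is a semi-algebraic function of $\eta$. It tends to zero, because a closed embedded analytic curve contains no segment.

On a line $x=y+tv_q$ meeting $\Omega_q$, the point $x/t$ moves along a straight line with speed $\gtrsim T^{-1-5\delta}$. So the line spends a time $\lesssim T^{1+5\delta-c_0/4}$ in $\Omega_q$. We give up the factor $(L_2/L_q)^2\gtrsim T^{-2\delta}$, take the $L^2_t$ norm along such lines, and then apply $P_q$ by Minkowski's inequality. The gain is $T^{9\delta/2-c_0/8}$, which suffices for small $\delta$.
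\end{proof}

\section{Long-time existence}\label{sec5}

\subsection{Arbitrary nonlinearities}
Let $\mu:[0,\infty)\to[0,\infty)$ be concave with $\mu(r)\le r$. Then $\mu$ is non-decreasing and subadditive. The norm
\[
 \|U\|_\mu^2=\sum_{|\alpha|\le10}\big\|\jb\xi^{40}\e^{\mu(|\xi|)}\partial_\xi^\alpha\hat U\big\|_{L^2}^2
\]
therefore satisfies $\|U_1U_2\|_\mu\lesssim\|U_1\|_\mu\|U_2\|_\mu$, uniformly in $\mu$.

\begin{thm}[Almost global existence]\label{thm:ag}
Let the medium be regular. There are $\eps_0,c,C>0$, independent of $\mu$, with the following property. If $\|U_0\|_\mu\le\eps\le\eps_0$, then \eqref{eq:CP} has a unique solution $U\in C([0,T_\eps];H^{40})$, where
\[
 T_\eps=\exp\big(c\,\mu(1/\eps)\big),
\]
and $\|U(t,\cdot)\|_{W^{3,\infty}}\le C\eps(1+t)^{-1}$ on this interval.
\end{thm}
\begin{proof}
Let $\Lambda\ge2$ be a large constant to be chosen, and let $\eps\le1/\Lambda$. Put $\lambda=\eps\mu(1/\eps)\le1$ and $K=1/(\Lambda\eps)$. By concavity $\mu(r)\ge\lambda r$ for $r\le2K$. Let $\Pi$ be a smooth even frequency cut-off, equal to $1$ for $|\xi|\le K$ and to $0$ for $|\xi|\ge2K$. We first solve
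\begin{equation}\label{eq:app}
 W_t=\i B(\D)W+\Pi\dv\mathcal N(W),\qquad W(0,\cdot)=\Pi\Phi(U_0).
\end{equation}
Constants in the first two steps do not depend on $\Lambda$.

\emph{Step 1: short times.} Equation \eqref{eq:app} is an ordinary differential equation for functions with spectrum in $|\xi|\le2K$. Let $\|\cdot\|$ be the norm belonging to $\mu(r)=\lambda r$. Let $\|\cdot\|_E$ be the same expression with $E(\xi)$ in front of each $\partial_\xi^\alpha\hat W$. The derivatives of $B$ are sums of constant matrices and of constant matrices multiplied by $E$ from the right or by $E^*$ from the left. The nonlinear term has the form $g+E^*g'$ with $\|g\|+\|g'\|\lesssim K\|W\|^2$. Hence
\[
 \tfrac{\d}{\d t}\|W\|^2+2\|W\|_E^2\lesssim\big(\|W\|+\|W\|_E\big)\big(\|W\|+K\|W\|^2\big).
\]
As $K\eps\le1/\Lambda$, for large $\Lambda$ the solution exists on $[0,2]$ and satisfies $\|W\|\lesssim\eps$. By the equation and Sobolev's inequality in $\xi$,
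\begin{equation}\label{eq:loc}
 |\partial_t^j\partial_\xi^\alpha\hat W|\lesssim\eps\jb\xi^{-24}\e^{-\lambda|\xi|},\qquad j,|\alpha|\le8,\quad 0\le t\le2.
\end{equation}

Choose a smooth $\chi_0(t)$, equal to $0$ for $t\le1$ and to $1$ for $t\ge3/2$. Then $\chi_0W$ solves the equation in \eqref{eq:app} with the additional source
\[
 f_0=\chi_0'W+\Pi\dv\big(\chi_0\mathcal N(W)-\mathcal N(\chi_0W)\big),
\]
which is supported in $1\le t\le3/2$. With $b_1=\jb\xi^{-22}\e^{-\lambda|\xi|}$, \eqref{eq:crude} and \eqref{eq:loc} give $[f_0]_{1,b_1}\lesssim\eps$.

\emph{Step 2: long times.} Let $T_*$ be the largest power of two with $\log_2T_*\le\lambda K/2$. If $T_*=1$, Step~1 suffices. Otherwise, for $T\le T_*$ put
\[
 b_T(\xi)=\jb\xi^{-22}\e^{-\lambda_T|\xi|},\qquad\lambda_T=\lambda-K^{-1}\log_2T\ \ge\lambda/2,
\]
and $z(W)=\max_{T\le T_*}\|\tilde\phi_TW\|_{T,b_T}$. Consider the map
\[
 \mathcal F(W)=G*\Big(f_0+\sum_{T'\le T_*}\phi_{T'}\Pi\dv\mathcal N(W)\Big).
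\]
For $|\xi|\lesssim K$ and $T\le T_*$ we have
\begin{equation}\label{eq:CK}
 \sum_{T'<8T}\frac{\jb\xi b_{T'}(\xi)}{b_T(\xi)}=\sum_{j=-2}^{\log_2T}\jb\xi\,\e^{-j|\xi|/K}\lesssim K+\log_2T_*\lesssim K.
\end{equation}
We apply Proposition~\ref{prop:duh} and Corollary~\ref{cor:N} to each $T'$, with the weight $\jb\xi b_{T'}$. Then we sum over $T'$ for each fixed box by \eqref{eq:CK}. If $z(W),z(W')\le z$, this gives
\[
 z(\mathcal F(W))\le C_1\eps+C_1Kz^2,\qquad z(\mathcal F(W)-\mathcal F(W'))\le C_1Kz\,z(W-W').
\]
Take $z=2C_1\eps$ and fix $\Lambda\ge4C_1^2$. The iteration converges, and by uniqueness its limit equals $\chi_0W$ for $t\le2$. Thus the solution of \eqref{eq:app} extends to $[0,T_*]$, and its $F$-component is a gradient. We call it $W^a$. By \eqref{eq:decay}, $\|W^a(t,\cdot)\|_{W^{7,\infty}}\lesssim\eps/(1+t)$.

\emph{Step 3: the exact solution.} Sum the bounds of Proposition~\ref{prop:prod} over the boxes which meet $|\xi|\ge K$, and use $\lambda_T\ge\lambda/2$. We get
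\[
 \|(1-\Pi)\dv\mathcal N(W^a)\|_{H^5}\lesssim\eps(1+t)^C\e^{-\lambda K/2}.
\]
Also $\|(1-\Pi)\Phi(U_0)\|_{H^5}\lesssim\eps\e^{-\lambda K}$. So $U^a=\Phi^{-1}(W^a)$ solves \eqref{eq:sym} with data $U_0$, up to errors of these sizes. As long as $\|U-U^a\|_{H^5}\le\eps^{1/2}/(1+t)$, estimate \eqref{eq:diff} gives
\[
 \|U-U^a\|_{H^5}\lesssim\eps(1+t)^C\e^{-\lambda K/2}.
\]
Now $\lambda K=\mu(1/\eps)/\Lambda$. For small $c$ and $t\le T_\eps$ it follows that
\begin{equation}\label{eq:close}
 \|U-U^a\|_{H^5}\lesssim\eps(1+t)^{-2}.
\end{equation}
This closes the continuity argument, and \eqref{eq:energy} propagates the higher regularity.
\end{proof}

\begin{cor}[Life spans]\label{cor:life}
Fix a Schwartz function $U_0$. As $\eps\to0$, the life span for the data $\eps U_0$ grows faster than every power of $1/\eps$. It is at least $\exp(c\eps^{-1/s})$ if $U_0$ is compactly supported and Gevrey of order $s>1$. It is at least $\exp(c/\eps)$ if $\hat U_0$ and its first ten derivatives decay exponentially.
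\end{cor}
\begin{proof}
Take $\mu(r)=\min(r,k\log(1+r))$ with $k$ large, $\mu(r)=\min(r,\lambda r^{1/s})$, and $\mu(r)=\lambda r$, respectively, with $\lambda$ small.
\end{proof}

\subsection{Nonlinearities satisfying the null condition}
\begin{thm}[Global existence]\label{thm:glob}
Let the medium be regular and assume the null condition. There are $k$, $\eps_0$ and $C$ such that for
\[
 \|U_0\|_{H^k}+\|\jb x^{20}U_0\|_{L^2}\le\eps\le\eps_0
\]
the system \eqref{eq:CP} has a unique solution $U\in C([0,\infty);H^k)$. It satisfies $\|U(t,\cdot)\|_{W^{3,\infty}}\le C\eps(1+t)^{-1}$.
\end{thm}
\begin{proof}
Our norms involve future times, so we switch off the nonlinearity after an arbitrary dyadic time $T_*$. Let $\chi=\sum_{T\le T_*}\phi_T$ for $t\ge1$ and $\chi=1$ for $t\le1$. Replace $\mathcal N(W)$ in \eqref{eq:W} by $\chi^{-1}\mathcal N(\chi W)$. Then $U=\chi^{-1}\Phi^{-1}(\chi W)$ solves a system of type \eqref{eq:sym}, with coefficients depending on $\chi$ and $\chi U$ and an additional term $\chi'\mathcal O(|U|^2)$. This system equals \eqref{eq:sym} for $t\le T_*$, and it is linear for $t\ge2T_*$. It suffices to solve it on $[0,4T_*]$ with bounds independent of $T_*$.

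Assume that a solution satisfies
\[
 z=\max_{T\le T_*}\|\tilde\phi_TW\|^*_{T,14}\le\eps^{2/3}.
\]
By \eqref{eq:decay} and the local theory, $\|U\|_{W^{3,\infty}}\lesssim(z+\eps)/(1+t)$ for $t\le2T_*$. For fixed $k$ and small $\eps$, \eqref{eq:energy} gives $\|U\|_{H^k}\lesssim\eps(1+t)$. The weight $(1+t+\jb x)^{20}$ has logarithmic derivatives $\mathcal O(1/(1+t))$. So the $L^2$ energy estimate with this weight gives $\|\jb x^{20}U\|_{L^2}\lesssim\eps(1+t)^C$.

We interpolate these two bounds and use the equation to express time derivatives. If $k$ is large in terms of $j$, then \eqref{eq:crude} gives
\begin{equation}\label{eq:high}
 \|\tilde\phi_TW\|^*_{T,14+j}\le C_j\,\eps\, T^{C_0},
\end{equation}
where $C_0$ does not depend on $j$. Interpolating the weights yields $\|\tilde\phi_TW\|^*_{T,17}\lesssim\eps^{2/3}T^{3C_0/j}$. We fix $j$ with $3C_0/j\le c/4$, where $c\le1$ is the exponent of Proposition~\ref{prop:null}. This fixes $k$. By Lemma~\ref{lem:cut} the proposition also applies to $f_T=\phi_T\dv\chi^{-2}\mathcal N(\chi W)$, and $[f_T]_{T,14}\lesssim\eps^{4/3}T^{-c/2}$.

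Let $\chi_0=\sum_{T\ge1}\phi_T$. Then $\chi_0W=G*(\chi_0'W+\sum_{T\le T_*}f_T)$, and $[\chi_0'W]_{1,14}\lesssim\eps$ by \eqref{eq:crude}. Proposition~\ref{prop:duh} for $T\ge4$, and \eqref{eq:high} for $T\le2$, give $z\lesssim\eps$. This improves the assumption.

Finally consider the data $sU_0$, $0\le s\le1$, and the set of $s$ for which the solution exists on $[0,4T_*]$ with $z\le\eps^{2/3}$. By \eqref{eq:diff}, the energy bounds and interpolation, the solution persists for nearby $s$ and $z$ depends continuously on $s$. The set is therefore open and closed, and it contains $0$.
\end{proof}

\subsection{The nonlinear time scale}
\begin{prop}\label{prop:sharp}
The rate $t^{-1}$ in Theorem~\ref{thm:disp} is optimal for every regular medium. Suppose the null condition fails at $\sigma$. Then there is a real $U_0$ with $\hat U_0\in C_0^\infty$, vanishing near $2\xi_\sigma$, such that for small $\eps$ the solution with data $\eps U_0$ satisfies
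\[
 |\hat U(t,2\xi_\sigma)|\ge c\,\eps^2\log t,\qquad C\le t\le\e^{c/\eps}.
\]
\end{prop}
\begin{proof}
Real eigenvalues of $B$ are semi-simple, since $\e^{\i tB}$ is bounded. By Proposition~\ref{prop:clean}, $-1$ is thus a simple eigenvalue of $B(\xi_\sigma)$. It extends to an analytic eigenvalue $\nu(\xi)$, with a smooth unit eigenvector $V(\xi)$ in the subspace $F\times\xi=0$. On the cone $\{k\xi_{\sigma'}\}$ we have $\nu=-k$ and $\nabla\nu=-v_{\sigma'}$ by \eqref{eq:Vs}. By Proposition~\ref{prop:clean}, $\Im\nu=|EV|^2$ is bounded below by a multiple of the squared distance from this cone. So a complex null vector of $\nu''(\xi_\sigma)$ is tangent to the cone, and by (R3) it is a multiple of $\xi_\sigma$.

Take $\hat U_0=gV$ near $\xi_\sigma$, with a bump function $g\ge0$ of small support. We apply stationary phase with complex phase \cite[Thm.~7.7.5]{Ho} on the planes orthogonal to $\xi_\sigma$. It shows that $\int\e^{\i t(\nu+v_\sigma\cdot\xi)}gV\,\d\xi$ has size $\sim1/t$. This proves the first claim.

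Now extend $\hat U_0$ by conjugate reflection, and let $W_1=\e^{\i tB(\D)}U_0$. As $V_\sigma$ is also an eigenvector of $B^*(2\xi_\sigma)$, the function $I(t)=\e^{2\i t}\jb{\hat W(t,2\xi_\sigma),V_\sigma}$ satisfies
\[
 I'(t)=\e^{2\i t}\jb{\widehat{\dv\mathcal N(W)}(t,2\xi_\sigma),V_\sigma},\qquad I(0)=0.
\]
The term $Q(\eps W_1,\eps W_1)$ contributes an integral with phase $2+\nu(\xi)+\nu(2\xi_\sigma-\xi)$. This phase and its gradient vanish on the line through $\xi_\sigma$. Its transversal Hessian is non-degenerate, and the amplitude is non-zero at $\xi_\sigma$ because \eqref{eq:null} fails. The contribution is therefore $\eps^2(c_1/t+\mathcal O(t^{-2}))$ with $c_1\ne0$.

We apply Theorem~\ref{thm:ag} with $\mu(r)=r$. Proposition~\ref{prop:duh} and Corollary~\ref{cor:N} give $\|\tilde\phi_T(W^a-\eps W_1)\|_{T,14}\lesssim\eps^2\log 2T$. For $|\xi|\sim1$ we have $|\hat f(t,\xi)|\lesssim\|f\|_{T,0}$, by integrating $\Delta_q^{-8}$ in $x$ and summing over $\tau_q$. By Proposition~\ref{prop:prod}, the rest of $\mathcal N(W^a)$ contributes $\mathcal O(\eps^3t^{-1}\log t)$ to $I'$ for $t\ge2$. By \eqref{eq:close} and \eqref{eq:energy}, $\mathcal N(W)-\mathcal N(W^a)$ is $\mathcal O(\eps^2(1+t)^{-3/2})$ in $L^1$. Altogether
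\[
 I(t)=c_1\eps^2\log t+\mathcal O(\eps^2+\eps^3\log^2t).
\]
Since $V_\sigma$ has no thermal component, $|I(t)|\le|\hat U(t,2\xi_\sigma)|$.
\end{proof}

\subsection{Collecting the estimates}
Table~\ref{tab} lists the lower bounds for the life span. By Proposition~\ref{prop:gen} they hold for every invertible symmetric $\Gamma$, every admissible conductivity, and an open dense set of elasticity tensors of full measure. In each case the solution is $\mathcal O(\eps(1+t)^{-1})$ on the stated interval.

\begin{table}[htbp]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline nonlinearity & localised data of size $\eps$ & life span at least\\\hline
arbitrary & analytic & $\exp(c/\eps)$\\\hline
arbitrary & Gevrey of order $s$ & $\exp(c\eps^{-1/s})$\\\hline
arbitrary & smooth & $c_n\eps^{-n}$ for all $n$\\\hline
null condition & $H^k$ & $\infty$\\\hline
\end{tabular}
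\end{center}
\caption{Life spans for regular media in three space dimensions.}\label{tab}
\end{table}

\begin{rem}
Two questions remain open here when the null condition fails. One is whether singularities form at time $\exp(C/\eps)$. The other is whether the life span really depends on the regularity of the data.
\end{rem}

\end{document}
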